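\documentclass{amsart}

\usepackage{hyperref}

\swapnumbers

\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Expl}[Thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}[1]{{\rm E}(#1)}
\newcommand{\del}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\gam}{\gamma}
\newcommand{\Gam}{\Gamma}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subset}
\newcommand{\defl}{\mathrel{\mathop:}=}

\title{Optimal realizations and the skeleton of the tight span}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We disprove the conjecture of Dress (1984) that every finite metric space has
a realization of minimal total length in the $1$-skeleton of its tight span,
and we determine how far it is from being true. For a space with $n$ points,
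the shortest realization in the $1$-skeleton is at most $n-1$ times as long as
an optimal one, and a factor $n^{1-o(1)}$ does occur. The conjecture fails
already for tight spans of dimension two, and in dimension three the factor is
unbounded.
\end{abstract}

\maketitle


\section{Introduction}

In this note we disprove a conjecture of Dress~\cite{Dre} on shortest networks
in tight spans, and we find the exact exponent by which it fails.
A {\em realization} of a finite metric space $X$ is a finite graph with
positive edge lengths whose vertex set contains $X$ and whose path metric
restricts to the given metric on $X$. Its {\em length} is the sum of the
lengths of all edges. The search for realizations of least length, called
{\em optimal}, goes back to Hakimi and Yau~\cite{HakY}. Optimal realizations
always exist~\cite{Dre,ImrSZ}, but it is NP-hard to find
one~\cite{Alt,Win}. We write $L(X)$ for their length.

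Dress approached this problem through the tight span $\E X$, which is the same
as Isbell's~\cite{Isb} injective hull (the definitions are recalled in
Section~2). This is a finite polyhedral complex containing $X$, and every
realization can be mapped into it by a $1$-Lipschitz map that fixes $X$.
Hence $L(X)$ is attained by a network in $\E X$. Moreover, the $1$-skeleton of
$\E X$ is itself a realization of $X$. Let $L_1(X)$ denote the least length of
a subgraph of the $1$-skeleton that is still a realization. If $X$ embeds into
a metric tree, then $\E X$ is a tree and $L_1(X) = L(X)$. For data that do not
fit a tree, the $1$-skeleton serves as a substitute in phylogenetics.
With this use in mind, Lang, Pav\'on and Z\"ust~\cite{LanPZ} showed that
$X \mapsto \E X$ is $2$-Lipschitz for the Gromov--Hausdorff distance.

Their theorem controls the complex as a whole. It remains to ask what is lost
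when all cells of dimension two and higher are discarded. Dress conjectured
that, as far as length is concerned, nothing is lost:
\[
L_1(X) = L(X)
\]
for every finite metric space $X$; see~\cite[(3.20)]{Dre} and the formulation
in~\cite{HerKLMW}. Alth\"ofer~\cite{Alt} showed that not {\em every} optimal
realization comes from the $1$-skeleton, which leaves open whether some optimal
realization does. Herrmann, Koolen, Lesser, Moulton and Wu~\cite{HerKLMW}
proved the conjecture for totally decomposable metrics with two-dimensional
tight span, and a heuristic that searches the $1$-skeleton for short
realizations was developed in~\cite{HerMS}. We show that, for $n$ large,
\[
n\,e^{-c\sqrt{\log n\,\log\log n}}
\le \sup_{2 \le |X| \le n} \frac{L_1(X)}{L(X)} \le n-1,
\]
where $c$ is an absolute constant (Theorems~\ref{Thm:upper}
and~\ref{Thm:lower}). Thus the worst ratio is $n^{1-o(1)}$. The lower bound is
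attained by metrics with only three nonzero values. Furthermore, the
conjecture fails for some $X$ with $\dim \E X = 2$, so total decomposability
cannot be omitted in~\cite{HerKLMW}, and among the spaces with
$\dim \E X \le 3$ the ratio can be as large as $|X|^{1/3}/8$
(Examples~\ref{Expl:three} and~\ref{Expl:two}). Our examples are not generic
metrics, and we do not know whether the ratio is bounded in dimension two.

The reason for the discrepancy is that geodesics in the $1$-skeleton can
branch and merge only at vertices, and for suitable $X$ there are no vertices
in the middle part of $\E X$. A realization in the $1$-skeleton then amounts to
a rectifier network of depth two (see~\cite{JukS} for this subject), whereas a
general realization may imitate a network of any depth. For a first example,
take the projective plane of order five. Let $X$ consist of six copies of each
of its $31$ points and six copies of each of its $31$ lines. Declare distinct
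elements of the same kind to be at distance $2$, and a point and a line to be
at distance $3$ or $5$ according as they are incident or not. The picture
shows some copies of two points $p,p'$ and of a line $l$ through both, joined
by unit edges.
\bigskip\newline
\setlength{\unitlength}{6mm}
\thicklines
\hspace*{\fill}
\begin{picture}(7.5,4)(-1,-2)
\multiput(0,1)(0,-2){2}{\line(1,0){1.5}}
\multiput(0,1.75)(0,-2){2}{\line(2,-1){1.5}}
\multiput(0,0.25)(0,-2){2}{\line(2,1){1.5}}
\multiput(0,0.25)(0,0.75){3}{\circle*{.2}}
\multiput(0,-1.75)(0,0.75){3}{\circle*{.2}}
\put(1.5,1){\line(2,-1){2}}\put(1.5,-1){\line(2,1){2}}
\put(3.5,0){\line(2,1){2}}\put(3.5,0){\line(1,0){2}}\put(3.5,0){\line(2,-1){2}}
\multiput(5.5,-1)(0,1){3}{\circle*{.2}}
\put(-0.4,1){\makebox(0,0)[r]{$p$}}
\put(-0.4,-1){\makebox(0,0)[r]{$p'$}}
\put(5.9,0){\makebox(0,0)[l]{$l$}}
\end{picture}
\hfill
\begin{picture}(7.5,4)(-1,-2)
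\multiput(0,1)(0,-2){2}{\line(1,0){5.5}}
\multiput(0,1.75)(0,-2){2}{\line(2,-1){1.5}}
\multiput(0,0.25)(0,-2){2}{\line(2,1){1.5}}
\multiput(0,0.25)(0,0.75){3}{\circle*{.2}}
\multiput(0,-1.75)(0,0.75){3}{\circle*{.2}}
\put(3.5,1){\line(2,-1){2}}\put(3.5,1){\line(1,-1){2}}
\put(3.5,-1){\line(2,1){2}}\put(3.5,-1){\line(1,1){2}}
\multiput(5.5,-1)(0,1){3}{\circle*{.2}}
\put(-0.4,1){\makebox(0,0)[r]{$p$}}
\put(-0.4,-1){\makebox(0,0)[r]{$p'$}}
\put(5.9,0){\makebox(0,0)[l]{$l$}}
\end{picture}
\hspace*{\fill}
\bigskip\newline
In a general realization (left), all paths to a copy of $l$ can share their
last edge. In the $1$-skeleton (right), the middle edges that belong to $p$ and
$p'$ cannot be merged, and the last edges are duplicated. A count gives
$L(X) \le 933$ and $L_1(X) \ge 1116$. For the sharp exponent, deeper networks
are needed. They are constructed in Section~3.


\section{Geodesics in the $1$-skeleton}

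We first recall the polyhedral structure of the tight span; see~\cite{Dre} and
\cite[Sections~2--4]{L}. Let $X$ be a finite metric space, with distances
denoted by $|xy|$, and put
\[
\Delta(X) \defl \bigl\{ f \in \R^X :
\text{$f(x) + f(y) \ge |xy|$ for all $x,y \in X$} \bigr\}.
\]
A pair $\{x,y\}$, possibly with $x = y$, is {\em tight} for $f$ if
$f(x) + f(y) = |xy|$. The tight pairs are the edges and loops of a graph
$\Gam(f)$ with vertex set $X$. The tight span $\E X$ consists of all
$f \in \Delta(X)$ such that every point of $X$ belongs to a tight pair, and it
carries the metric induced by the maximum norm $\|\cdot\|$. We identify
$x \in X$ with the function $y \mapsto |xy|$. Then the distance from
$f \in \E X$ to $x$ equals $f(x)$. The space $\E X$ is geodesic and
{\em hyperconvex}: a family of closed balls has a common point if the distance
of any two centers is at most the sum of the two radii.

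The set $\E X$ is the union of the bounded faces of the polyhedron $\Delta(X)$,
called {\em cells}. The smallest cell containing $f$ consists of all
$g \in \Delta(X)$ with $\Gam(g) \supset \Gam(f)$. Its directions are the
functions $v$ with $v(x) + v(y) = 0$ for all pairs tight for $f$, so its
dimension is the number of bipartite components of $\Gam(f)$. In particular,
the points of $X$ are vertices. Along an edge, the coordinates on the two sides
of the only bipartite component change at unit speed in opposite directions,
and all other coordinates are constant. A subgraph of the $1$-skeleton is a
realization if and only if it contains a geodesic of $\E X$ between any two
points of $X$.

Our first result says that geodesics with a common origin can be kept together
in the $1$-skeleton for as long as the metric permits. For $x \in X$ and a
nonempty set $Y \sub X$, put
\begin{align*}
I_x(Y) &\defl \bigl\{ f \in \E X :
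\text{$f(x) + f(y) = |xy|$ for all $y \in Y$} \bigr\},\\
h_x(Y) &\defl \min_{y,y' \in Y} \tfrac12 \bigl( |xy| + |xy'| - |yy'| \bigr).
\end{align*}
Since $f(y) + f(y') \ge |yy'|$, we have $f(x) \le h_x(Y)$ for all
$f \in I_x(Y)$. The proof below follows the simplex method, as does the
construction of paths in~\cite{HerMS}.

\begin{Prop} \label{Prop:ascent}
Every vertex $f \in I_x(Y)$ is joined to a vertex $g \in I_x(Y)$ with
$g(x) = h_x(Y)$ by an edge path of length $g(x) - f(x)$.
\end{Prop}

\begin{proof}
Put $h \defl h_x(Y)$, and suppose that $f(x) < h$. As there are only finitely
many vertices, it is enough to find an edge in $I_x(Y)$ that starts at $f$ and
along which the $x$-coordinate increases; the length of such an edge equals the
increment.

For $y,y' \in Y$ we have $f(y) = (h - f(x)) + (|xy| - h)$ and
$|yy'| \le (|xy| - h) + (|xy'| - h)$. By hyperconvexity there is a
$\bar f \in \E X$ with $\|\bar f - f\| \le h - f(x)$ and
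$\bar f(y) \le |xy| - h$ for all $y \in Y$. The triangle inequality forces
equality throughout. Let $f'$ be the point at a small distance $\eps > 0$ from
$f$ on a geodesic from $f$ to $\bar f$. Then $f'(x) \le f(x) + \eps$ and
$f'(y) \le f(y) - \eps$ for all $y \in Y$. Hence $f' \in I_x(Y)$ and
$f'(x) = f(x) + \eps$. If $\eps$ is small enough, $\Gam(f') \sub \Gam(f)$. The
smallest cell containing $f'$ thus lies in $I_x(Y)$ and has $f$ as a vertex.
On this polytope the $x$-coordinate is not maximal at $f$, so it increases
along one of the edges at $f$.
\end{proof}

Next we introduce the spaces from which all our examples are taken. Let $A,B$
be disjoint nonempty finite sets, let $r \ge 1$ and $k > 2r$ be integers, and
let $M \colon A \times B \to \{0,1,\dots,r\}$ be a function. On
$X \defl A \cup B$ we define a metric by
\begin{equation} \label{eq:metric}
|aa'| = |bb'| \defl 2r, \qquad |ab| \defl k + 2M(a,b)
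\end{equation}
for distinct $a,a' \in A$ and distinct $b,b' \in B$. The triangle inequality
holds because $0 \le M \le r \le k$. By a {\em potential} we mean a function
$\phi \colon X \to \{0,1,2,\dots\}$ such that
\[
\phi(a) + \phi(b) \ge M(a,b)
\]
for all $(a,b) \in A \times B$ and every point of $X$ occurs in a pair for
which equality holds. For $t \in [r,k-r]$, we then define $\phi_t \in \E X$ by
\[
\phi_t \defl t + 2\phi \quad \text{on $A$}, \qquad
\phi_t \defl k - t + 2\phi \quad \text{on $B$}.
\]
Note that $\|\phi_t - \psi_t\| \ge 2$ for distinct potentials $\phi,\psi$.

\begin{Prop} \label{Prop:middle}
Let $X$ be given by~\eqref{eq:metric}, and suppose that $M(a,b) = 0$. If
$\gam \colon [0,k] \to \E X$ is a geodesic from $a$ to $b$ in the $1$-skeleton,
there is a potential $\phi$ with $\phi(a) = \phi(b) = 0$ such that
$\gam(t) = \phi_t$ for all $t \in [r,k-r]$.
\end{Prop}

\begin{proof}
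Let $r < t < k-r$, and put $f \defl \gam(t)$. Then $f(a) = t$ and
$f(b) = k-t$, so
\begin{equation} \label{eq:levels}
f(a') \ge |a'b| - f(b) \ge t > r, \qquad
f(b') \ge |ab'| - f(a) \ge k-t > r
\end{equation}
for all $a' \in A$ and $b' \in B$. It follows that every tight pair has one
point in $A$ and one in $B$, and so all components of $\Gam(f)$ are bipartite.
Since $f$ belongs to the $1$-skeleton, $\Gam(f)$ is connected and $f$ is an
interior point of an edge. Hence the entire arc $\gam((r,k-r))$ lies in a
single edge, along which all coordinates in $A$ increase and all coordinates in
$B$ decrease at unit speed. The function $\phi$ that equals $(f-t)/2$ on $A$
and $(f-k+t)/2$ on $B$ is therefore independent of $t$. It vanishes at $a$ and
$b$, it is non-negative by~\eqref{eq:levels}, and it satisfies
$\phi(a') + \phi(b') \ge M(a',b')$, with equality on the edges of $\Gam(f)$.
As this graph is connected, $\phi$ is integer valued.
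\end{proof}

To turn this into a lower bound for lengths, we use two simple observations.
First, the open balls
\[
U_x \defl \{ f \in \E X : f(x) < r \}, \qquad x \in X,
\]
are pairwise disjoint. Secondly, let $\gam,\gam' \colon [0,r] \to \E X$ be
geodesics starting at the same point $x \in X$, and let $0 < \del \le r$. Then
\begin{equation} \label{eq:fan}
\|\gam(r) - \gam'(r)\| \ge 2\del \quad \Longrightarrow \quad
\gam((r-\del,r]) \cap \gam'([0,r]) = \emptyset,
\end{equation}
because $\gam(t) = \gam'(t')$ implies that $t = t'$ and
$\|\gam(r) - \gam'(r)\| \le 2(r-t)$.

Given a relation $H \sub A \times B$ and an integer $k \ge 3$, let $X(H,k)$ be
the space~\eqref{eq:metric} with $r = 1$, where $M = 0$ on $H$ and $M = 1$
elsewhere. Its nonzero distances belong to $\{2,k,k+2\}$. We denote by $w(H)$
the minimum of $\sum_i (|R_i| + |C_i|)$ over all representations of $H$ as a
union of rectangles $R_i \times C_i$.

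\begin{Prop} \label{Prop:weight}
For every relation $H$ and every $k \ge 3$, $L_1(X(H,k)) \ge w(H)$.
\end{Prop}

\begin{proof}
Let $G$ be a realization in the $1$-skeleton. For each $(a,b) \in H$, choose a
geodesic from $a$ to $b$ in $G$ and consider the potential provided by
Proposition~\ref{Prop:middle}. For every potential $\phi$, let $R_\phi \sub A$
and $C_\phi \sub B$ be the sets of initial and terminal points of the chosen
geodesics with potential $\phi$. Since $\phi$ vanishes on
$R_\phi \cup C_\phi$, we have $R_\phi \times C_\phi \sub H$, and these
rectangles cover $H$.

If $a \in R_\phi$, then $G$ contains a geodesic of length one from $a$ to
$\phi_1$. By~\eqref{eq:fan} with $\del = 1$, the geodesics that belong to
different potentials have disjoint interiors. So the length of $G \cap U_a$ is
at least the number of $\phi$ with $a \in R_\phi$. Likewise, the length of
$G \cap U_b$ is at least the number of $\phi$ with $b \in C_\phi$. Summing over
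$X$, we see that $G$ has length at least
$\sum_\phi (|R_\phi| + |C_\phi|) \ge w(H)$.
\end{proof}

The following lemma will be used to bound the dimension in the examples.

\begin{Lem} \label{Lem:dimension}
Let $X$ be given by~\eqref{eq:metric}. Suppose that for every $a \in A$ there
is a $b \in B$ with $M(a,b) = \max M(\cdot,b)$, and for every $b \in B$ there
is an $a \in A$ with $M(a,b) = \max M(a,\cdot)$. If $\dim \E X \ge p$, there
exist $f \in \E X$, $a_1,\dots,a_p \in A$, and $b_1,\dots,b_p \in B$ such that
$\{a_i,b_j\}$ is tight for $f$ if and only if $i = j$.
\end{Lem}

\begin{proof}
Choose $f$ such that $\Gam(f)$ has at least $p$ components. It suffices to show
that each component contains an edge between $A$ and $B$. By symmetry, we need
only consider a component with a tight pair $\{a,a'\} \sub A$, where
$f(a) \le f(a')$. Then $f(a) \le r$, and so $f(a)$ is the minimum of $f$ on
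$A$. Moreover $f \ge k - r > r$ on $B$, thus $B$ contains no tight pair. Choose
$b$ with $M(a,b) = \max M(\cdot,b)$. This point is tight with some
$a'' \in A$, and
\[
f(a) + f(b) \le f(a'') + f(b) = |a''b| \le |ab|.
\]
Hence $\{a,b\}$ is tight.
\end{proof}


\section{Layered graphs and coverings by rectangles}

We now look for relations $H$ such that $w(H)$ is large although $X(H,k)$ has a
short realization. A {\em layered graph of depth $k$} from $A$ to $B$ is a
finite graph whose vertex set is partitioned into layers
$V_0 = A, V_1,\dots,V_k = B$ such that all edges join consecutive layers. It
{\em generates} the relation consisting of all pairs $(a,b) \in A \times B$
that are connected by a path with $k$ edges.

\begin{Lem} \label{Lem:layered}
If $H$ is generated by a layered graph of depth $k \ge 3$ with $e$ edges, then
$L(X(H,k)) \le e + |A| + |B| + k$.
\end{Lem}

\begin{proof}
Add a vertex $z_A$ adjacent to all points of $A$ and a vertex $z_B$ adjacent to
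all points of $B$. Give all edges length one, and join $z_A$ to $z_B$ by a
further edge of length $k$. Then distinct points of $A$, or of $B$, are at
distance two, and all points of $A$ and $B$ are within distance $k+2$ of each
other. A path from $A$ to $B$ that uses the edge $z_Az_B$ has length at least
$k+2$. For the remaining paths, regard $z_A$ and $z_B$ as layers $-1$ and
$k+1$. Such a path has length at least $k+2$ unless it advances by one layer in
each step. So $a$ and $b$ are at distance $k$ if $(a,b) \in H$, and at distance
$k+2$ otherwise.
\end{proof}

The graph in the next proposition passes through the coordinates of a grid
twice, in opposite orders, and relies on the strict convexity of the Euclidean
norm. This device, which is in the spirit of Behrend's construction~\cite{Beh},
is taken from the work of Kosowski, Uzna\'nski and Zuzic~\cite{KosUZ} on hub
labelings. There the hubs are vertices of the graph. In our situation arbitrary
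rectangles must be dealt with, and for this purpose we delete edges at random
in all layers and argue by induction on the coordinates.

\begin{Prop} \label{Prop:gap}
Let $d \ge 1$ and $m \ge 2$ be integers, and put $N \defl m^d$ and
$K \defl 8d\,(\log(2N) + 2)$. There is a layered graph of depth $2d+1$ with
$|A| = |B| = N$ and at most $10\,d^2\,2^d m^3 N$ edges that generates a
relation $H$ with
\[
w(H) \ge \frac{N^2}{2dm^2K^d}.
\]
\end{Prop}

\begin{proof}
Let $A$ and $B$ be disjoint copies of $\{1,\dots,m\}^d$, and put
$W \defl \{1,\dots,2m\}^d$. A {\em step} is a triple $(i,v,v')$, where
$1 \le i \le 2d$ and $v,v' \in W$ agree except possibly in the coordinate with
index $\min\{i,2d+1-i\}$. A {\em walk} from $a \in A$ to $b \in B$ is a
sequence $v^0 = 2a, v^1,\dots,v^{2d} = 2b$ such that $(i,v^{i-1},v^i)$ is a
step for every $i$. It is determined by its middle term $v \defl v^d$, which
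may be any point of $W$: for $0 \le j \le d$,
\begin{equation} \label{eq:walk}
\begin{aligned}
v^j &= (v_1,\dots,v_j,2a_{j+1},\dots,2a_d),\\
v^{2d-j} &= (v_1,\dots,v_j,2b_{j+1},\dots,2b_d).
\end{aligned}
\end{equation}
In terms of the Euclidean norm $|\cdot|$, the {\em energy} of the walk is
\begin{equation} \label{eq:energy}
\sum_{i=1}^{2d} |v^i - v^{i-1}|^2 = |v - 2a|^2 + |v - 2b|^2
= 2|a-b|^2 + 2|v - a - b|^2.
\end{equation}
We call the walk {\em straight} if $v = a+b$. The function $|a-b|^2$ takes
values in $\{0,1,\dots,dm^2-1\}$. Fix a value $D$ that is taken by at least
$N^2/(dm^2)$ pairs $(a,b)$, and call these pairs {\em critical}.
By~\eqref{eq:energy}, the straight walk is the only walk of energy at most $2D$
that joins a critical pair. For $R \sub A$ and $C \sub B$, let $S(R,C)$ be the
set of all steps that occur in the straight walks of the critical pairs in
$R \times C$.

We claim that there is a set $S$ of steps with the following two properties:
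\begin{enumerate}
\item
for at least half of the critical pairs, all steps of the straight walk belong
to $S$;
\item
if $R \sub A$, $C \sub B$, and $S(R,C) \sub S$, then
$|S(R,C)| \le K(|R| + |C|)$.
\end{enumerate}
To see this, discard each step independently with probability $1/(8d)$, and let
$S$ be the set of the remaining ones. A given walk loses a step with
probability at most $1/4$. By Markov's inequality, (1) fails with probability
at most $1/2$. If $|R| + |C| = q \ge 1$ and $|S(R,C)| > Kq$, then the
probability that $S(R,C) \sub S$ is at most
$e^{-Kq/(8d)} = (2N)^{-q}e^{-2q}$. There are at most $(2N)^q$ such pairs
$(R,C)$. Hence (2) fails with probability at most
$\sum_{q \ge 1} e^{-2q} < 1/2$, and the claim follows.

Now we define the layered graph. The layers $V_1,\dots,V_{2d}$ are copies of
$W \times \{0,1,\dots,2D\}$, and $a \in A = V_0$ is identified with $(2a,0)$.
For every $(i,v,v') \in S$, we join $(v,t) \in V_{i-1}$ to
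$(v',t + |v-v'|^2) \in V_i$ whenever both vertices exist. Finally, we join
$b \in B = V_{2d+1}$ to all vertices $(2b,t) \in V_{2d}$. Since
$2D + 1 \le 2dm^2$, the number of edges is at most
\[
2dm^2 \bigl( 2d\,(2m)^{d+1} + N \bigr) \le 10\,d^2\,2^d m^3 N.
\]
The generated relation $H$ consists of the pairs that are joined by a walk of
energy at most $2D$ with all steps in $S$. In particular, a critical pair
belongs to $H$ if and only if all steps of its straight walk are in $S$. Thus,
by~(1), $H$ contains at least $N^2/(2dm^2)$ critical pairs, and by~(2),
\begin{equation} \label{eq:few-steps}
R \times C \sub H \quad \Longrightarrow \quad |S(R,C)| \le K(|R| + |C|).
\end{equation}

Let $\nu(R,C)$ denote the number of critical pairs in $R \times C$. We show by
descending induction on $j \in \{0,\dots,d\}$ that
\begin{equation} \label{eq:induction}
\nu(R,C) \le K^{d-j}(|R| + |C|)
\end{equation}
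for every rectangle $R \times C \sub H$ such that the first $j$ coordinates are
constant on $R$ and also constant on $C$. For $j = d$ this is clear, as $R$ and
$C$ have at most one element each. Let $j < d$. For $x,y \in \{1,\dots,m\}$,
consider the critical pairs $(a,b) \in R \times C$ with $a_{j+1} = x$ and
$b_{j+1} = y$, and let $R_{xy}$ and $C_{xy}$ be the sets of their first and
second members, respectively. The induction hypothesis applies to
$R_{xy} \times C_{xy}$, so
\[
\nu(R,C) \le \sum_{x,y} \nu(R_{xy},C_{xy})
\le K^{d-j-1} \sum_{x,y} \bigl( |R_{xy}| + |C_{xy}| \bigr).
\]
Now let $(a,b) \in R \times C$ be critical. By~\eqref{eq:walk}, step number
$j+1$ of its straight walk determines $a_{j+1},\dots,a_d$ and
$a_{j+1} + b_{j+1}$. As the first $j$ coordinates are constant on $R$, it
determines $a$ and $b_{j+1}$. Hence $S(R,C)$ contains at least
$\sum_{x,y} |R_{xy}|$ steps with number $j+1$. In the same way, step number
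$2d-j$ determines $b$ and $a_{j+1}$, so $S(R,C)$ contains at least
$\sum_{x,y} |C_{xy}|$ steps with number $2d-j$. Since $j+1 \ne 2d-j$, we infer
from~\eqref{eq:few-steps} that
\[
\sum_{x,y} \bigl( |R_{xy}| + |C_{xy}| \bigr) \le |S(R,C)| \le K(|R| + |C|).
\]
This proves~\eqref{eq:induction}. If $H$ is the union of the rectangles
$R_i \times C_i$, the case $j = 0$ gives
\[
\frac{N^2}{2dm^2} \le \sum_i \nu(R_i,C_i)
\le K^d \sum_i \bigl( |R_i| + |C_i| \bigr),
\]
as required.
\end{proof}


\section{Length estimates}

We are now ready to compare $L_1$ with $L$. The upper bound is obtained by
moving one tree of shortest paths at a time into the $1$-skeleton.

\begin{Thm} \label{Thm:upper}
For every metric space $X$ with $n \ge 2$ points,
\[
L_1(X) \le (n-1)\,L(X).
\]
\end{Thm}

\begin{proof}
Fix $x \in X$. We construct a subgraph of the $1$-skeleton of length at most
$L(X)$ that contains a geodesic from $x$ to every other point of $X$. The union
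of these subgraphs for $n-1$ different choices of $x$ is then a realization.

In an optimal realization, choose a tree $T$ with root $x$ that is a union of
shortest paths from $x$ to the points of $X \sm \{x\}$. To each of these points
attach a new leaf by an edge of length zero, so that the leaves of $T$
correspond to $X \sm \{x\}$. For a node $v$ of $T$, let $\del_v$ be its distance
from the root, $c_v$ the number of its children, and $Y_v \sub X$ the set of
points that correspond to the leaves descending from $v$ (including $v$ itself
if it is a leaf). Put $h_v \defl h_x(Y_v)$. For $y,y' \in Y_v$ we have
$|yy'| \le |xy| + |xy'| - 2\del_v$. Hence $h_v \ge \del_v$, with equality if $v$
is a leaf.

Proceeding from the root to the leaves, we choose vertices $f_v \in I_x(Y_v)$
with $f_v(x) = h_v$. For the root $v$, we apply Proposition~\ref{Prop:ascent} to
the vertex $x \in I_x(Y_v)$. For a child $v'$ of a node $v$, we apply it to
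$f_v \in I_x(Y_v) \sub I_x(Y_{v'})$, which yields an edge path of length
$h_{v'} - h_v$ from $f_v$ to $f_{v'}$. If $v$ is the leaf corresponding to $y$,
then $f_v(x) = |xy|$ and $f_v(y) = 0$. So $f_v = y$, and the paths leading from
$x$ to $f_v$ form a geodesic. The total length of all the paths is
\[
\sum_v (1 - c_v)\,h_v \le \sum_v (1 - c_v)\,\del_v.
\]
The right side equals the length of $T$, which is at most $L(X)$.
\end{proof}

The exponent of $n$ in this estimate cannot be lowered.

\begin{Thm} \label{Thm:lower}
There is a constant $c$ such that for every sufficiently large $n$ there exists
a metric space $X$ with at least two and at most $n$ points, and with at most
three nonzero distances, such that
\[
L_1(X) \ge n\,e^{-c\sqrt{\log n\,\log\log n}}\,L(X).
\]
\end{Thm}

\begin{proof}
Put $d \defl \bigl\lceil \sqrt{\log n/\log\log n}\, \bigr\rceil$ and
$m \defl \lfloor (n/2)^{1/d} \rfloor$. Let $N$, $K$, and $H$ be as in
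Proposition~\ref{Prop:gap}, and let $X \defl X(H,2d+1)$. This space has
$2N \le n$ points. By Lemma~\ref{Lem:layered},
\[
L(X) \le 10\,d^2\,2^d m^3 N + 2N + 2d + 1 \le 11\,d^2\,2^d m^3 N.
\]
Together with Proposition~\ref{Prop:weight}, this gives
\[
\frac{L_1(X)}{L(X)} \ge \frac{w(H)}{L(X)}
\ge \frac{N}{22\,d^3 m^5 (2K)^d}.
\]
For large $n$ we have $N \ge 2^{-d-1}n$, $2K \le (\log n)^2$, and
$\log m \le \sqrt{\log n\,\log\log n}$. Since also
$d \log\log n \le 2\sqrt{\log n\,\log\log n}$, the result follows.
\end{proof}

We conclude with two families of examples in low dimensions. The first includes
the space described in the introduction. Blow-ups of this kind are familiar
from the theory of rectifier networks; compare~\cite{JukS}.

\begin{Expl} \label{Expl:three}
Consider a projective plane of order $q$, with $m \defl q^2 + q + 1$ points and
as many lines, and put $s \defl q+1$. Let $A$ consist of $s$ copies of each
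point and $B$ of $s$ copies of each line. Let $H \sub A \times B$ be the
incidence relation, and let $X \defl X(H,3)$. Then $|H| = ms^3$ and
$|X| = 2ms \le 2s^3$.

The relation $H$ is generated by a layered graph of depth three with $3ms$
edges: take the incidence graph of the plane and attach each copy to its
original. By Lemma~\ref{Lem:layered}, $L(X) \le 5ms + 3$. On the other hand,
two distinct points lie on only one line. So every rectangle
$R \times C \sub H$ has $\min\{|R|,|C|\} \le s$, and hence
$|R|\,|C| \le s\,(|R| + |C|)$. It follows from Proposition~\ref{Prop:weight}
that $L_1(X) \ge |H|/s = ms^2$. For $q = 5$ these are the bounds $933$ and
$1116$, and in general
\[
\frac{L_1(X)}{L(X)} \ge \frac{s}{6} \ge \frac{|X|^{1/3}}{8}.
\]

To see that $\dim \E X \le 3$, suppose otherwise. Lemma~\ref{Lem:dimension}
applies, since every point misses some line and every line misses some point.
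Let $f$ and $a_i,b_i$ be given by the lemma for $p = 4$, numbered so that
$f(a_1) \le \dots \le f(a_4)$. For $i < j$,
\[
|a_ib_j| < f(a_i) + f(b_j) \le f(a_j) + f(b_j) = |a_jb_j|,
\]
so $(a_i,b_j) \in H$ and $(a_j,b_j) \notin H$. Thus $a_1,a_2$ are copies of
distinct points, as only the first is incident with $b_2$, and $b_3,b_4$ are
copies of distinct lines, as only the second is incident with $a_3$. But both
points lie on both lines, a contradiction.
\end{Expl}

\begin{Expl} \label{Expl:two}
Let $s \ge 2$. Let $A$ and $B$ be sets of $s+3$ points each, and assign to every
point $x$ a {\em type} $\tau(x) \in \{0,1,2,3\}$. In $A$ there are $s$ points of
type $1$, in $B$ there are $s$ points of type $2$, and each of the other types
occurs once in either set. We call these $2s$ points {\em heavy} and the
remaining six {\em light}. Let $X$ be given by~\eqref{eq:metric} with $r = 3$,
$k = 7$, and
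\[
M(a,b) \defl (\tau(a) - \tau(b))^+,
\]
where $t^+ \defl \max\{t,0\}$. Interchanging $A$ and $B$ and replacing $\tau$ by
$3 - \tau$ is a symmetry of $X$.

First we check that $\dim \E X \le 2$. Lemma~\ref{Lem:dimension} applies
because $M(a,b) = 0$ whenever $\tau(a) = 0$ or $\tau(b) = 3$. If it provided
three pairs $(a_i,b_i)$, then for two of them, say the first two, the
differences $\tau(a_i) - \tau(b_i)$ would be both non-negative or both
non-positive. In either case
$M(a_1,b_1) + M(a_2,b_2) \le M(a_1,b_2) + M(a_2,b_1)$. This is impossible if
$\{a_1,b_1\}$ and $\{a_2,b_2\}$ are tight and $\{a_1,b_2\}$ is not.

For $i \in \{0,1,2,3\}$, the function $\phi^i$ that equals $(\tau - i)^+$ on $A$
and $(i - \tau)^+$ on $B$ is a potential. Every potential $\phi$ that has a zero
in $B$ is of this form. Indeed, with $i \defl \min_B (\tau + \phi)$ we obtain
\[
\phi(a) = \max_{b \in B} \bigl( M(a,b) - \phi(b) \bigr) = (\tau(a) - i)^+,
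\]
and $\phi|_A$ determines $\phi|_B$. Put $u_i \defl \phi^i_3$ and
$v_i \defl \phi^i_4$. Then $\|u_i - u_j\| = 2|i-j|$ and $\|u_1 - v_2\| = 1$, and
the symmetry of $X$ interchanges $u_i$ and $v_{3-i}$.

We now construct a short realization. Its vertices are points of $\E X$, and
the length of each edge is the distance of its endpoints, so that no path is
too short. A heavy point $a \in A$ is at distance $3$ from $u_1$ and from $u_3$,
and $\|u_1 - u_3\| = 4$. By hyperconvexity, these three points are joined by a
tripod with legs of lengths $1,2,2$. Similarly, every heavy point of $B$ is
joined to $v_2$ and $v_0$ by a tripod of length $5$. To these $2s$ tripods we
add an edge between any two of the ten points $u_1,u_3,v_0,v_2$ and the six
light points. A heavy point $a \in A$ is then connected by a path of the correct
length to the other points of $A$ via $u_3$, to the light points of $B$ via
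$u_1$, and to the heavy points of $B$ via $u_1$ and $v_2$. By symmetry, the same
holds for the heavy points of $B$. Hence $L(X) \le 10s + c_0$ for a constant
$c_0$ independent of $s$.

Finally, let $G$ be a realization in the $1$-skeleton, and let $a \in A$ be
heavy. By Proposition~\ref{Prop:middle}, a geodesic in $G$ from $a$ to the point
of type $1$ in $B$ has potential $\phi^1$ and so passes through $u_1$. Let $g$
be the midpoint of a geodesic in $G$ from $a$ to the point $a'$ of type $3$ in
$A$. At the point $b'$ of type $0$ in $B$ we have
\[
g(b') \ge |a'b'| - g(a') = 10, \qquad u_1(b') = 6, \qquad u_2(b') = 8.
\]
Thus $\|g - u_1\| \ge 4$ and $\|g - u_2\| \ge 2$. By~\eqref{eq:fan}, $G \cap U_a$
has length at least $5$, and at least $6$ if $G$ also contains a geodesic from
$a$ to $u_2$. In the same way, for every heavy point $b \in B$, $G \cap U_b$ has
length at least $5$, and at least $6$ if $G$ contains a geodesic from $b$ to
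$v_1$. Now a geodesic in $G$ between two heavy points $a \in A$ and $b \in B$
has potential $\phi^2$ or $\phi^1$, so it passes through $u_2$ or $v_1$. Hence
the bound $6$ holds for all heavy points of $A$ or for all heavy points of $B$,
and $L_1(X) \ge 11s$. For $s > c_0$ we obtain $L_1(X) > L(X)$. In particular
$\E X$ is not a tree, and its dimension is exactly two.
\end{Expl}


\end{document}
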